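\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\urk}{\operatorname{urk}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mtx}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Linear maps sending rank $k$ to rank less than $2k$]
{Linear Maps between Matrix Spaces Sending Rank $k$ to Rank Less Than $2k$}
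\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study linear maps $\phi$ between rectangular matrix spaces over a field $\F$ that send matrices of rank at most $k$ to matrices of rank at most $k+c$. These maps have been classified for $c=0$. We treat the range $0\le c<k$. Assume that $|\F|>\min\{k+c,(40c)^3\}$, which holds for all infinite fields, and for all fields when $c=0$. If some value of $\phi$ has rank greater than $k+c$, then $\phi(X)=MXN+\psi(X)$ or $\phi(X)=MX^\top N+\psi(X)$, where all values of $\psi$ have rank at most $4c$. When $c\le1$ or $k+c\ge4(c+1)^2$, the bound $4c$ can be replaced by $c$, and the description becomes necessary and sufficient. Examples show that the range $c<k$ is optimal, that the theorem fails when $|\F|\le c$, and that the bound $c$ is false in general unless the rank of the image is large compared with $c$.
\end{abstract}

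\maketitle

\section{Introduction}

A linear preserver problem asks for the linear maps that respect a given property of matrices; see \cite{Li01} for a survey. Many such problems reduce to a condition on rank. Since the work of Marcus and Moyls \cite{MaMo59}, the expected solutions have been the \emph{standard maps}
\[
X\longmapsto MXN,\qquad X\longmapsto MX^\top N,
\]
where $M$ and $N$ are fixed matrices of suitable sizes.

Botta \cite{Bo87} determined the linear maps $\phi:\M_{m,n}(\F)\to\M_{p,q}(\F)$ that are rank-one nonincreasing. Loewy \cite{Lo93,Lo93II} showed that a rank-$k$ nonincreasing operator on a matrix space over an infinite field is standard unless all its values have rank at most $k$. Huang and Tsai \cite{HT} listed the six forms of a rank-two nonincreasing map between spaces of different sizes when $|\F|\ge5$. Huang \cite[Theorem~1.1]{Huang} then proved Loewy's alternative for all sizes, all $k$, and all fields. In each of these results the same rank bound is imposed on the input and on the output. Maps between two different ranks were considered by Li, Rodman, and \v{S}emrl \cite{LRS}, but we know of no earlier structure theorem for them in the range treated here.

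Throughout, $\F$ is a field of any characteristic, $\K$ is its algebraic closure, and $\M_{m,n}=\M_{m,n}(\F)$, $\M_n=\M_{n,n}$. The \emph{upper rank} $\urk\phi$ of a linear map $\phi:\M_{m,n}\to\M_{p,q}$ is the largest rank of its values. We call $\phi$ \emph{rank-$(k,\ell)$ bounded} if
\[
\rank X\le k\quad\Longrightarrow\quad\rank\phi(X)\le\ell .
\]
For $\ell=k$ this is rank-$k$ nonincrease. Put $c=\ell-k\ge0$. There are two evident kinds of rank-$(k,\ell)$ bounded maps: those of upper rank at most $\ell$, and the sums of a standard map and a map of upper rank at most $c$.

Our principal result, Theorem~\ref{thm:main}, covers all $k\le\ell<2k$ and all fields with $|\F|>\min\{\ell,(40c)^3\}$. It shows that a rank-$(k,\ell)$ bounded map of upper rank greater than $\ell$ differs from a standard map by a map of upper rank at most $4c$. When $c\le1$ or $\ell\ge4(c+1)^2$, the two evident kinds are the only ones (Corollary~\ref{cor:main}). In particular, the case $\ell=k+1$ is settled for every $k\ge2$. For $c=0$ the field condition is empty and the statement is Huang's theorem, which we quote when $|\F|\le k$. The cases $c\ge1$ are the contribution of this paper, and their proofs do not use that theorem.

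Three examples mark the limits of the result. There is no such theorem for $\ell=2k$. For $c\ge2$ there is none over all fields, because it fails when $|\F|\le c$. Finally, a third kind of map does occur, with upper rank of order $c^{3/2}$.

For $c=0$, one works with minors of $\phi(X)$ that are scalar multiples of a determinant of $X$, as in \cite[Lemma~2.2]{HT} and \cite[Section~2]{Huang}. For $c>0$ these minors acquire an unknown factor of degree up to $c$, so the theorems on determinant preservers do not apply. We study instead how the rank of $\phi(X)$ grows with the rank of $X$. The key step factors an adjugate on the determinantal hypersurface, a familiar device in the theory of determinantal representations (cf.\ \cite{KV}), and bounds the degrees of the factors by invariant theory. We also use the block arguments of Flanders \cite{Flanders} and the row and column deletions of Atkinson and Lloyd \cite{AL}. The two ideas taken from \cite{Huang} are indicated where they occur.

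Two quantitative questions remain. The upper rank that forces the sharp bound $c$ has order between $c^{3/2}$ and $c^2$. The field size that suffices for all $k$ has order between $c$ and $c^3$. We do not know the true order in either case.

Section~2 relates the rank bounds at different levels. Section~3 recalls the rank-one classification and introduces reductions. Section~4 contains the main theorem, its corollary, and the examples, followed by the auxiliary lemmas and the proofs.

\section{Relations among rank bounds at different levels}

For a linear map $\phi:\M_{m,n}\to\M_{p,q}$ and $j\ge0$, put
\[
f_\phi(j)=\max\{\rank\phi(X):X\in\M_{m,n},\ \rank X\le j\}.
\]
This function is nondecreasing and equals $\urk\phi$ for $j\ge\min\{m,n\}$.

A nonzero polynomial of degree less than $|\F|$ in each variable has a nonzero value over $\F$. So does a nonzero homogeneous polynomial of degree at most $|\F|$: if it contains a term $x_i^{|\F|}$, evaluate it at the $i$th coordinate vector. We also use two facts about matrices $B,C$ of equal size. Each minor of $B+xC$ has degree at most $\rank C$ in $x$. If the column spaces of $B$ and $C$ meet trivially, and so do their row spaces, then $\rank(B+C)=\rank B+\rank C$.

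The first lemma uses inclusion--exclusion as in \cite[Lemma~2.1]{Huang}.

\begin{lemma}\label{lem:degree}
If a polynomial $h$ of degree at most $d$ is nonzero at some point of $\M_{m,n}$, then it is nonzero at a matrix of rank at most $d$. In particular, $\urk\phi\ge d$ implies $f_\phi(d)\ge d$.
\end{lemma}

\begin{proof}
Choose rank-one matrices $R_1,\dots,R_s$ with $h(R_1+\dots+R_s)\ne0$ and $s$ minimal. If $s>d$, every monomial of $h(\sum t_iR_i)$ omits some $t_i$. Hence $\sum_{J\subseteq\{1,\dots,s\}}(-1)^{|J|}h(\sum_{i\in J}R_i)=0$. By minimality exactly one term of this sum is nonzero, which is absurd. For the last claim, take $h$ to be a minor of $\phi(X)$ of order $d$.
\end{proof}

\begin{lemma}\label{lem:extension}
If $|\F|>f_\phi(1)$, then extending scalars to $\K$ does not change $f_\phi$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be matrices of indeterminates of sizes $m\times j$ and $j\times n$, and let $h(U,V)$ be a minor of $\phi(UV)$ of order $f_\phi(j)+1$. It vanishes over $\F$, and we must show that $h=0$. For $j=1$, it is homogeneous of degree at most $|\F|$ in $U$ and in $V$, so $h=0$. Thus rank-one matrices over $\K$ have images of rank at most $f_\phi(1)$. For general $j$, varying one entry of $U$ or $V$ changes $UV$ by multiples of a matrix of rank at most one. So $h$ has degree at most $f_\phi(1)<|\F|$ in each variable, and again $h=0$.
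\end{proof}

Part (1) of the next lemma extends \cite[Lemma~2.2]{HT}. Part (2) is what allows us to pass from higher ranks to lower ones.

\begin{lemma}\label{lem:growth}
Suppose that $|\F|>f_\phi(1)$. Write $f=f_\phi$ and let $r\ge2$.
\begin{enumerate}
\item We have $(r-1)f(r)\le rf(r-1)$. Hence $f(j)<2j$ implies $f(j+1)\le f(j)+1$.
\item If $f(r)>f(r-1)=f(r-2)$, then $f(r)\ge2r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\F=\K$ and that $d:=f(r)>f(r-1)$, so $r\le\min\{m,n\}$. Consider maps $L:\M_r\to\M_d$ of the form $L(X)=P\phi(P'XQ')Q$. Each of the conditions
\[
\det L(I_r)\ne0,\qquad \rank L(\diag(I_{r-2},0_2))=f(r-2)
\]
holds on a nonempty Zariski open set of quadruples $(P,P',Q',Q)$. Fix $L$ satisfying both. For singular $X$ we have $\rank L(X)\le f(r-1)$.

(1) Let $D\in\M_r$ be diagonal with distinct entries. Each of these $r$ entries is an eigenvalue of $L(I_r)^{-1}L(D)$ of geometric multiplicity at least $d-f(r-1)$. Thus $r(d-f(r-1))\le d$.

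(2) Since $f(1)=0$ forces $\phi=0$, we have $r\ge3$. If $d-f(r-1)\ge2$, the preceding inequality gives $d\ge2r$. So assume that $f(r-1)=f(r-2)=d-1$. Let $U,V$ be matrices of indeterminates of sizes $r\times(r-1)$ and $(r-1)\times r$. Let $U_0,V_0$ be the matrices of these sizes with $I_{r-2}$ in the upper left corner and zeros elsewhere. The matrix $\adj L(UV)$ has rank at most one and is nonzero at $(U_0,V_0)$. By unique factorization in $\K[U,V]$,
\[
\adj L(UV)=wz^\top,
\]
where $w,z$ are polynomial vectors and the entries of $w$ have no common factor. Such a factorization is unique up to a nonzero constant.

For $G\in\GL_{r-1}(\K)$, the substitution $(U,V)\mapsto(UG,G^{-1}V)$ fixes $UV$. It therefore multiplies $w$ by a constant $\chi(G)$ and $z$ by $\chi(G)^{-1}$. The homomorphism $\chi$ is trivial on the commutator subgroup $\SL_{r-1}(\K)$. It is also trivial on the matrices $\diag(I_{r-2},x)$, because they fix $(U_0,V_0)$ and $w(U_0,V_0)\ne0$. Hence $w$ and $z$ are invariant.

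By the first fundamental theorem of invariant theory, valid in every characteristic \cite[Theorem~3.1]{DP}, each polynomial invariant under these substitutions is a polynomial in the entries of $UV$. All products $w_iz_j$ are homogeneous of degree $2(d-1)$. Consequently $w=\tilde w(UV)$ and $z=\tilde z(UV)$, where $\tilde w,\tilde z$ are nonzero vectors of forms of degrees $a,b$ with $a+b=d-1$.

The vector $L(X)\tilde w(X)$ vanishes at every singular $X$, so its entries are divisible by the irreducible polynomial $\det X$. It is not identically zero, since $\det L(X)$ is not. Thus $a+1\ge r$. The same argument with $\tilde z(X)^\top L(X)$ gives $b+1\ge r$. Therefore $d=a+b+1\ge2r-1$.
\end{proof}

\begin{theorem}\label{thm:levels}
Suppose that $|\F|>f_\phi(1)$, $0\le c<k$, and $f_\phi(k)\le k+c<\urk\phi$. Then $f_\phi(j)\le j+c$ for every $j\ge c$.
\end{theorem}

\begin{proof}
Write $f=f_\phi$. For $j\ge k$ the claim follows by induction from Lemma~\ref{lem:growth}(1). Let $r$ be minimal with $f(r)>k+c$. Then $r>k$, and the inequalities
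\[
f(s-1)<f(s)\le s+c
\]
hold for $s=r$. Suppose that they hold for some $s\ge c+2$. Then $f(s)\le2s-2$, and Lemma~\ref{lem:growth}(2) gives $f(s-2)<f(s-1)$. So they hold for $s-1$. By descending induction they hold for $c+1\le s\le r$, and the case $s=c+1$ also gives $f(c)\le2c$.
\end{proof}

\section{Rank-one nonincreasing maps and reductions}

We recall two results that hold over every field.

\begin{theorem}[Botta \cite{Bo87}]\label{thm:botta}
A linear map $\phi$ satisfies $f_\phi(1)\le1$ if and only if it is standard or has one of the forms $X\mapsto u\rho(X)^\top$ and $X\mapsto\tau(X)v^\top$, where $u,v$ are fixed vectors and $\rho,\tau$ are linear vector-valued maps.
\end{theorem}

\begin{theorem}[Flanders \cite{Flanders}, Meshulam \cite{Meshulam}]\label{thm:flanders}
A subspace of $\M_d$ whose members all have rank at most $s$ has dimension at most $sd$.
\end{theorem}

\begin{remark}\label{rem:unique}
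A nonzero map $X\mapsto MXN$ determines $(M,N)$ up to replacement by $(\lambda M,\lambda^{-1}N)$. If its upper rank is at least two, it is not of the form $X\mapsto M'X^\top N'$. Indeed, for fixed $u$ the first map sends all the matrices $uv^\top$ to matrices with columns in one line, whereas the second does not when $u^\top N'\ne0$.
\end{remark}

We regard $\phi(X)$ as an operator $\F^q\to\F^p$. Given subspaces $W\subseteq\F^q$ of codimension $a$ and $E\subseteq\F^p$ of dimension $b$, the induced operators $\phi'(X):W\to\F^p/E$ define a \emph{reduction} $\phi'$ of $\phi$. We have
\[
\rank\phi(X)-a-b\le\rank\phi'(X)\le\rank\phi(X).
\]
In particular, the condition $|\F|>f_\phi(1)$ passes to reductions. A standard map $\sigma'$ with values in the operators $W\to\F^p/E$ is the reduction of a standard map $\sigma$, obtained by lifting the left factor and extending the right one. Then
\begin{equation}\label{eq:lift}
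\urk(\phi-\sigma)\le a+b+\urk(\phi'-\sigma').
\end{equation}

For $A\in\M_{m,n}$, let $\phi^A$ be the reduction with $W=\ker\phi(A)$ and $E=\Ima\phi(A)$. In bases for which $\phi(A)=\diag(I_e,0)$, it is the lower right block of $\phi$. Suppose that $\rank\phi^A(Y)=s$. Border an invertible $s\times s$ submatrix of $\phi^A(Y)$ by the first $e$ rows and columns, and take the Schur complement. This gives a matrix $S\in\M_e$ such that
\begin{equation}\label{eq:schur}
\rank\phi(Y+xA)\ge s+\rank(xI_e+S)\qquad(x\in\K).
\end{equation}
When $|\F|>f_\phi(1)$, a general choice of $x$ and Lemma~\ref{lem:extension} yield
\begin{equation}\label{eq:corner}
f_\phi(\rank A+j)\ge\rank\phi(A)+f_{\phi^A}(j)\qquad(j\ge0).
\end{equation}

\section{Rank-$(k,\ell)$ bounded maps with $\ell<2k$}

\subsection{The structure theorem}

\begin{theorem}\label{thm:main}
Let $k\le\ell<2k$ and $c=\ell-k$, and let $\F$ be a field with
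\[
|\F|>\min\{\ell,(40c)^3\}.
\]
Let $\phi:\M_{m,n}(\F)\to\M_{p,q}(\F)$ be a rank-$(k,\ell)$ bounded linear map with $\urk\phi>\ell$. Then the following hold.
\begin{enumerate}
\item $\rank\phi(X)\le\max\{\rank X,c\}+c$ for every $X$.
\item There is a standard map $\sigma$ with $\urk(\phi-\sigma)\le4c$.
\item If $c\le1$ or $\urk\phi\ge4(c+1)^2$, there is a standard map $\sigma$ with $\urk(\phi-\sigma)\le c$.
\end{enumerate}
\end{theorem}

The proof is in Subsection~\ref{sec:proof}. No condition is placed on $m,n,p,q$.

\subsection{The classification}

\begin{corollary}\label{cor:main}
Let $k,\ell,c$, and $\F$ be as in Theorem~\ref{thm:main}, and suppose that $c\le1$ or $\ell\ge4(c+1)^2$. A linear map $\phi:\M_{m,n}(\F)\to\M_{p,q}(\F)$ is rank-$(k,\ell)$ bounded if and only if it has at least one of the following forms:
\begin{enumerate}
\item $\phi(X)=MXN+\psi(X)$, where $\psi$ is linear and $\urk\psi\le c$;
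\item $\phi(X)=MX^\top N+\psi(X)$, where $\psi$ is linear and $\urk\psi\le c$;
\item all values of $\phi$ have rank at most $\ell$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $c=1$, the term $\psi(X)$ equals $u\rho(X)^\top$ or $\tau(X)v^\top$, as in Theorem~\ref{thm:botta}. For $c=2$, it has one of the four forms of upper rank at most two in \cite[Theorem~4.1]{HT}. Thus the degenerate maps of the rank-two classification reappear as the perturbations of standard maps when $\ell=k+2$.
\end{remark}

\subsection{Examples}

\begin{example}[The range of $\ell$]
The map $\phi(X)=\diag(X,X)$ on $\M_n$ is rank-$(k,2k)$ bounded for every $k$. For every standard $\sigma$ we have $\rank(\phi-\sigma)(I_n)\ge n$. So for $\ell=2k$ no bound in terms of $k$ can hold in Theorem~\ref{thm:main}(2).
\end{example}

\begin{example}[The field]
Let $Q=|\F|\le c<k$, and let $\lambda_1,\dots,\lambda_{Q-1}$ be the nonzero elements of $\F$. Define $\phi:\M_{k+1}\to\M_{k+c+1}$ by
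\[
\phi(X)=\diag\bigl(X+x_{12}I_{k+1},\ x_{11}I_{c-Q+1},\ x_{12}-\lambda_1x_{11},\dots,x_{12}-\lambda_{Q-1}x_{11}\bigr).
\]
If $\phi(X)$ is invertible, then $x_{11}\ne0$ and $x_{12}=0$, so $X$ is invertible. Hence $\phi$ is rank-$(k,k+c)$ bounded. Since $\phi(I)$ is invertible, $\urk\phi>k+c$. But the matrix unit $E_{12}$ has an image of rank at least $k+1$, so $\urk(\phi-\sigma)\ge k$ for every standard $\sigma$. For $k>4c$, all the conclusions of Theorem~\ref{thm:main} fail.
\end{example}

\begin{example}[The upper rank]
This construction was suggested by McCullough's ideals with few generators and large projective dimension \cite{McC}. Let $\F=\K$ and $h\ge4$, and put
\[
m=h^3,\qquad t=2h^2-h,\qquad c=t-1.
\]
Then $2t\le m$ and $m>(c/2)^{3/2}$. Identify $\F^m$ with $\M_{h,h^2}$. For $X\in\M_m$, let $Y\in\M_{h,h^2}$ be its first column, and let $x\in\F^h$ consist of the first $h$ entries of its second column. Let $T$ be the $t$-dimensional space of pairs $(\Gamma,y)$, where $\Gamma\in\M_h$ has zero diagonal and $y\in\F^{h^2}$. Define
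\[
\phi(X):\F^m\oplus T\to\F^m,\qquad \phi(X)(v,\Gamma,y)=Xv+\Gamma Y+xy^\top .
\]
For a general $X$ of rank $j\ge2$, put $u=(1/x_1,\dots,1/x_h)^\top$. Then $\kappa=(I_h-xu^\top,Y^\top u)$ lies in $T$, and $\phi(X)\kappa=Y=Xe_1$. Hence $f_\phi(j)\le j+c$. So $\phi$ is rank-$(k,k+c)$ bounded, and $\urk\phi=m>k+c$, for every $k$ with $c<k<m-c$. We show that no standard $\sigma$ satisfies $\urk(\phi-\sigma)\le c$.

Take a general $X$ of rank $j=t+1$. If $\Gamma Y+xy^\top=0$, the columns of $\Gamma$ are multiples of $x$, because $Y$ has rank $h$. The zero diagonal then forces $\Gamma=0$ and $y=0$. So $\dim\phi(X)T=t$. As $2t\le m$, the columns $2,\dots,j$ of $X$ are independent modulo $\phi(X)T$. Thus $\rank\phi(X)=j+c$.

Suppose that $\urk(\phi-\sigma)\le c$, where $\sigma(X)=MXN$ or $MX^\top N$. Let $N_1,N_2$ be the restrictions of $N$ to $\F^m$ and $T$. Since $m>c$, we have $N_1\ne0$. Counting ranks shows that $\sigma(X)$ has rank $j$ and that its column space meets that of $(\phi-\sigma)(X)$ trivially. Therefore $N$ maps $\ker\phi(X)$, which contains $\ker X$, into $\ker X$ or $\ker X^\top$, respectively. The second case would give $N_1=0$, because $\ker X$ and $\ker X^\top$ vary independently. In the first case $N_1$ preserves a general subspace of dimension $m-j$, so $N_1=\lambda I$ with $\lambda\ne0$.

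It follows that $N_2\kappa-\lambda e_1\in\ker X$. A general $X$ of rank $t+1$ is injective on the fixed space $\F e_1+\Ima N_2$, so $N_2\kappa=\lambda e_1$. This writes $\lambda$ as a fixed linear combination of the functions $x_i/x_{i'}$ with $i\ne i'$ and $\sum_iY_{ia}/x_i$. These Laurent polynomials have no constant term, a contradiction. Hence Theorem~\ref{thm:main}(3) needs a lower bound on $\urk\phi$ of order at least $c^{3/2}$.
\end{example}

\subsection{Auxiliary lemmas}

The first lemma produces the sharp bound on $\phi-\sigma$.

\begin{lemma}\label{lem:exact}
Suppose that $|\F|>f_\phi(1)$, $j\ge1$, $e=f_\phi(j)<2j$, and
\[
\urk\phi\ge\max\{e(e+1)+j,\ 4e+2\}.
\]
Then $\urk(\phi-\sigma)\le e-j$ for some standard map $\sigma$.
\end{lemma}

\begin{proof}
The hypotheses force $e\ge j$, by Lemma~\ref{lem:degree}. We fix $j$ and use induction on $e$. Suppose that restriction to a hyperplane of $\F^q$, or passage to the quotient of $\F^p$ by a line, lowers $f_\phi(j)$. The resulting reduction satisfies the hypotheses with $e-1$ in place of $e$, and \eqref{eq:lift} completes the proof. We may therefore assume that no such reduction exists. Put
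\[
\Omega=\{A:\rank A\le j,\ \rank\phi(A)=e\},\quad W_A=\ker\phi(A),\quad E_A=\Ima\phi(A).
\]
Our assumption means that
\begin{equation}\label{eq:primitive}
\sum_{A\in\Omega}W_A=\F^q,\qquad\bigcap_{A\in\Omega}E_A=0.
\end{equation}

Let $A\in\Omega$. By \eqref{eq:corner} and Lemma~\ref{lem:growth}(1), $e+f_{\phi^A}(1)\le f_\phi(j+1)\le e+1$. Also $\urk\phi^A\ge\urk\phi-2e\ge2$. So $\phi^A$ is standard by Theorem~\ref{thm:botta}. Fix $A_0\in\Omega$ and write $W_0=W_{A_0}$, $E_0=E_{A_0}$. After transposing the input if necessary,
\[
\phi^{A_0}(X)=M_0XN_0,\qquad M_0:\F^m\to\F^p/E_0,\quad N_0:W_0\to\F^n .
\]
The maps $\phi^A$ and $\phi^{A_0}$ have a common reduction, with values $W_A\cap W_0\to\F^p/(E_A+E_0)$, whose upper rank is at least $\urk\phi-4e\ge2$. By Remark~\ref{rem:unique} we can write $\phi^A(X)=M_AXN_A$ with
\begin{equation}\label{eq:compatible}
M_A\equiv M_0\pmod{E_A+E_0},\qquad N_A=N_0\ \text{ on }W_A\cap W_0 .
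\end{equation}

By \eqref{eq:primitive}, there are $A_i\in\Omega$ and $w_i\in W_{A_i}$, $1\le i\le e$, such that the $w_i$ form a basis of $\F^q$ modulo $W_0$. Dually, there are $B_i\in\Omega$ and linear forms $z_i$ on $\F^p$, $1\le i\le e$, such that $z_i$ vanishes on $E_{B_i}$ and the $z_i$ restrict to a basis of the dual of $E_0$. Extend $N_0$ to $N:\F^q\to\F^n$, and lift $M_0$ to $M:\F^m\to\F^p$, by the rules
\[
Nw_i=N_{A_i}w_i,\qquad z_iM=z_iM_{B_i}.
\]
Set $\psi(X)=\phi(X)-MXN$ and
\[
E_*=E_0+\sum_iE_{A_i},\qquad W_*=W_0\cap\bigcap_iW_{B_i}.
\]
We have $\psi(X)W_0\subseteq E_0$, and \eqref{eq:compatible} gives $\psi(X)w_i\in E_{A_i}+E_0$. Hence $\Ima\psi(X)\subseteq E_*$. If $w\in W_*$, then $\psi(X)w\in E_0$ and
\[
z_i\phi(X)w=z_iM_{B_i}XN_{B_i}w=z_iMXNw\qquad(1\le i\le e).
\]
Hence $\psi(X)W_*=0$.

The dimension of $E_*$ and the codimension of $W_*$ are at most $e(e+1)$. Since $\phi(X)$ agrees with $MXN$ modulo $E_*$, and also on $W_*$, both $M$ modulo $E_*$ and $N|_{W_*}$ have rank at least $\urk\phi-e(e+1)\ge j$. Let $X$ be a general matrix of rank $j$ over $\K$. Then $MXN$ has rank $j$, and it retains this rank modulo $E_*$ and on $W_*$. So its column and row spaces meet those of $\psi(X)$ trivially. By Lemma~\ref{lem:extension},
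\[
j+\rank\psi(X)=\rank\phi(X)\le e .
\]
By density, $f_\psi(j)\le e-j$. As $e-j+1\le j$, Lemma~\ref{lem:degree} gives $\urk\psi\le e-j$.
\end{proof}

The second lemma makes the required field size independent of $k$.

\begin{lemma}\label{lem:finite}
Let $1\le c<k$, $\ell=k+c$, and $(40c)^3<|\F|\le\ell$. If $\phi$ is rank-$(k,\ell)$ bounded and $\urk\phi>\ell$, then $f_\phi(1)<(40c)^3$.
\end{lemma}

\begin{proof}
Put $d=\ell+1$, so that $d>(40c)^3$. Fix a rank-one matrix $R$ and a matrix $X_1$ with $\rank\phi(X_1)\ge d$. As in \cite[Lemma~2.4]{Huang}, there is a reduction $\theta:\M_{m,n}\to\M_d$ of $\phi$ such that
\[
\det\theta(X_1)\ne0,\qquad\rank\theta(R)\ge\min\{d,\rank\phi(R)\}.
\]
Indeed, choose $d$ vectors of $\F^q$ successively, keeping their images under $\phi(X_1)$ independent, and keeping the images of the first $\min\{d,\rank\phi(R)\}$ of them under $\phi(R)$ independent. Each choice must avoid at most two proper subspaces, which never cover a vector space. Then repeat this for the rows. It suffices to prove that $\rank\theta(R)<(40c)^3$.

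Let $r$ be the least rank of a matrix whose image under $\theta$ is invertible. By hypothesis and Lemma~\ref{lem:degree}, $k<r\le d$, so $d-r\le c$. Write such a matrix as $UV$ with $U\in\M_{m,r}$ and $V\in\M_{r,n}$, and define
\[
L:\M_r\to\M_d,\qquad L(X)=\theta(UXV).
\]
Then $L(I_r)$ is invertible, and $L$ sends singular matrices over $\F$ to singular matrices.

\medskip\noindent\emph{Step 1: the determinant of $L$.}
Let $h$ be the sum of those terms of the polynomial $\det L(X)$ that involve every column of $X$. By inclusion--exclusion over the columns, $h(X)=\det L(X)$ for all $X\in\M_r(\F)$. In each term of $h$, any two columns have total degree at most $c+2$. Substitute for the first column a linear combination of the others with indeterminate coefficients. The result vanishes over $\F$ and has degree at most $c+2<|\F|$ in each variable, so it is zero. Thus $h$ vanishes on a dense subset of the singular matrices over $\K$, and $\det X$ divides $h$. We obtain a polynomial $g$ of degree at most $c$ such that
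\begin{equation}\label{eq:factor}
\det L(X)=g(X)\det X\quad(X\in\M_r(\F)),\qquad g(I_r)\ne0 .
\end{equation}

\medskip\noindent\emph{Step 2: preimages of matrices of small rank.}
We claim that
\begin{equation}\label{eq:reverse}
\rank L(Y)=s\le24c\quad\Longrightarrow\quad\rank Y\le s+c .
\end{equation}
Suppose that $\rank Y>s+c$. By Lemma~\ref{lem:degree}, $g(X_0)\ne0$ for some $X_0$ of rank at most $c$. Choose $v_0,\dots,v_s\in\ker X_0$ such that the $Yv_i$ are independent, and extend the $v_i$ to a basis of $\F^r$. Consider the linear space of all $X$ that satisfy $Xv_i=\lambda_iYv_i$ for some scalars $\lambda_0,\dots,\lambda_s$. As coordinates, take the $\lambda_i$ and the entries of the images of the remaining basis vectors.

This space contains $X_0$ and an invertible matrix. Hence the polynomial $g(X)\det X\prod_{i<i'}(\lambda_i-\lambda_{i'})$ is nonzero on it. Its degree in each coordinate is at most $c+1+s<|\F|$, so it is nonzero at some $X$ over $\F$. The polynomial $\det(L(X)-xL(Y))$ in $x$ has degree at most $s$. By \eqref{eq:factor}, it is nonzero at $0$ and vanishes at the $s+1$ distinct points $\lambda_i$. This contradiction proves \eqref{eq:reverse}.

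The case $s=0$ and Theorem~\ref{thm:flanders} give $\dim\ker L\le cr$. So $\mathcal V=L(\M_r)$ has codimension at most $d^2-r^2+cr\le3cd$ in $\M_d$.

\medskip\noindent\emph{Step 3: raising the rank of a value.}
Let $\mathcal V_0$ be the span of the matrices of rank at most $24c$ in $\mathcal V$. Call a pair $(z,w)$ of nonzero vectors in $\F^d$ \emph{exceptional} if
\[
\dim\{(z^\top T,Tw):T\in\mathcal V_0\}\le3d/2 .
\]
Choose a maximal list of exceptional pairs $(z_1,w_1),\dots,(z_t,w_t)$ in which the $z_i$ are independent and the $w_i$ are independent. We claim that $t<12c$. Otherwise, choose bases in which $z_i^\top T$ and $Tw_i$ are the $i$th row and column of $T$ for $i\le12c$. The matrices of $\mathcal V$ supported on the union of these rows and columns lie in $\mathcal V_0$. They form a space of dimension at least $24cd-144c^2-3cd$. As the pairs are exceptional, this dimension is at most $18cd$. Hence $d\le48c$, which is false.

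For $Z\in\M_d$, let $\mu(Z)$ be the product of a $t\times t$ minor of $(Zw_1,\dots,Zw_t)$ and a $t\times t$ minor of $(Z^\top z_1,\dots,Z^\top z_t)$, chosen so that $\mu(L(I_r))\ne0$. For $t=0$, put $\mu=1$. Then $\mu$ is homogeneous of degree at most $24c$. If $\mu(Z)\ne0$ and $z,w$ are nonzero with $z^\top Z=0$ and $Zw=0$, then $z$ is not in the span of the $z_i$ and $w$ is not in the span of the $w_i$. By maximality, $(z,w)$ is not exceptional.

Let $\mu(Z)\ne0$ and $d/2\le a:=\rank Z<d$. We show that some $Y\in\M_r$ satisfies
\begin{equation}\label{eq:raise}
\rank Y\le50c,\qquad\rank(Z+L(Y))>a,\qquad\mu(Z+L(Y))\ne0 .
\end{equation}
Choose bases with $Z=\diag(I_a,0)$, and consider the quadratic form
\[
\beta(T)=\sum_{i=1}^aT_{di}T_{id}.
\]
As a form in the pair consisting of the last row and the last column, it has rank $2a$ on a space of dimension $2d$. It can therefore vanish identically only on subspaces of dimension at most $2d-a\le3d/2$. The last row and column correspond to a pair that is not exceptional, so $\beta$ is nonzero on $\mathcal V_0$. It follows that $\beta(T)\ne0$ for a sum $T$ of at most two matrices of $\mathcal V$ of rank at most $24c$. By \eqref{eq:reverse}, $T=L(Y_0)$ with $\rank Y_0\le50c$.

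The minor of $Z+xT$ on the rows and columns $1,\dots,a,d$ has degree at most $48c$ in $x$. Its coefficient of $x$ is $T_{dd}$, and if $T_{dd}=0$, its coefficient of $x^2$ is $-\beta(T)$. So it is a nonzero polynomial. The same is true of $\mu(Z+xT)$, which has degree at most $24c$. Since $|\F|>72c$, both are nonzero at some $x\in\F$, and $Y=xY_0$ satisfies \eqref{eq:raise}.

We conclude that, for all $X\in\M_{m,n}$,
\begin{equation}\label{eq:corank}
\mu(\theta(X))\ne0\quad\Longrightarrow\quad\rank X+50c\bigl(d-\rank\theta(X)\bigr)>k .
\end{equation}
This is trivial if $\rank\theta(X)<d/2$. Otherwise, at most $d-\rank\theta(X)$ applications of \eqref{eq:raise} change $X$ into a matrix with invertible image, and such a matrix has rank greater than $k$.

\medskip\noindent\emph{Step 4: inputs of small rank.}
Let $\rank A\le25c$ and $\mu(\theta(A))\ne0$. Put $e=\rank\theta(A)$ and $\delta=d-e$. By \eqref{eq:corank}, $50c\delta>k-25c\ge d/2$, so $\delta\ge d/(100c)$. The image of $\theta^A$ has codimension at most $3cd$ in $\M_\delta$. Theorem~\ref{thm:flanders} gives
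\[
\urk\theta^A\ge\delta-3cd/\delta\ge\delta-300c^2 .
\]
By Lemma~\ref{lem:degree}, there is $Y\in\M_{m,n}$ with $\rank Y\le\delta$ and $\rank\theta^A(Y)\ge\delta-300c^2$.

The polynomial $\mu(\theta(Y+xA))$ in $x$ has leading coefficient $\mu(\theta(A))$ and degree at most $24c$. It is therefore nonzero for at least $100c$ values $x\in\F$. Let $S\in\M_e$ be the matrix in \eqref{eq:schur} for $\theta$. Its eigenspaces are independent, so $\dim\ker(xI_e+S)\le e/(100c)$ for one of these values. For $X=Y+xA$ we then have
\[
\rank X\le d-e+25c,\qquad d-\rank\theta(X)\le300c^2+\frac e{100c}.
\]
Now \eqref{eq:corank} gives $d-c-1<d-e+25c+15000c^3+e/2$. Hence $e<32000c^3$.

Finally, Lemma~\ref{lem:degree} provides $A_0$ with $\rank A_0\le24c$ and $\mu(\theta(A_0))\ne0$. Choose $x\ne0$ with $\mu(\theta(A_0+xR))\ne0$. Applying the bound on $e$ to $A_0$ and to $A_0+xR$ gives $\rank\theta(R)<64000c^3=(40c)^3$.
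\end{proof}

\subsection{Proof of the structure theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $f=f_\phi$.

\medskip\noindent\emph{Step 1: the field, and assertion (1).}
If $c=0$ and $|\F|\le k$, then $\phi$ is standard by \cite[Theorem~1.1]{Huang}, and all three assertions hold. In every other case $|\F|>f(1)$. This is clear when $|\F|>\ell$, and it follows from Lemma~\ref{lem:finite} when $|\F|\le\ell$. So Lemma~\ref{lem:extension} applies, and Theorem~\ref{thm:levels} gives
\begin{equation}\label{eq:profile}
f(j)\le j+c\qquad(j\ge c).
\end{equation}
This proves (1).

\medskip\noindent\emph{Step 2: assertion (2).}
Put $\phi_0=\phi$. As long as $f_{\phi_{i-1}}(1)\ge2$, choose a rank-one matrix $R_i$ with $e_i:=\rank\phi_{i-1}(R_i)\ge2$, and put $\phi_i=\phi_{i-1}^{R_i}$. Repeated use of \eqref{eq:corner} gives $f(i)\ge e_1+\dots+e_i\ge2i$. By \eqref{eq:profile}, the process stops after $s\le c$ steps, and
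\[
e:=e_1+\dots+e_s\le f(c)\le2c .
\]
The map $\phi_s$ is rank-one nonincreasing, and it is a reduction of $\phi$ with $a=b=e$. If it is standard, \eqref{eq:lift} proves (2).

Otherwise, Theorem~\ref{thm:botta} gives bases in which
\[
\phi(X)=\mtx{*&B(X)\\C(X)&0},
\]
where the number of rows of $B$ and the number of columns of $C$ are $e$ and $e+1$ in some order. We claim that $\urk\phi\le4c$, so that $\sigma=0$ proves (2). If not, then $e=2c$ and $\urk\phi=4c+1$. This forces $B$ to attain full row rank and $C$ to attain full column rank. By Lemma~\ref{lem:degree}, each does so at an input of rank at most $2c+1$. These inputs form an irreducible variety over $\K$, so both do so at the same input over $\K$. Thus $4c+1\le f(2c+1)\le3c+1$. Then $c=0$ and $\urk\phi=1\le\ell$, contrary to hypothesis.

\medskip\noindent\emph{Step 3: assertion (3).}
For $c=0$ this is (2). Suppose that $c\ge1$ and $\urk\phi\ge4(c+1)^2$. Take $j=c+1$ and $e=f(j)\le2c+1$. Then
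\[
e(e+1)+j\le(c+1)(4c+3)\le4(c+1)^2,\qquad4e+2\le8c+6\le4(c+1)^2 .
\]
Lemma~\ref{lem:exact} gives a standard $\sigma$ with $\urk(\phi-\sigma)\le e-j\le c$.

It remains to treat $c=1$ without a further bound on the upper rank. Here $\urk\phi\ge4$, $f(1)\le2$, and $f(2)\le3$. If $f(1)\le1$, then $\phi$ is standard by Theorem~\ref{thm:botta}. Assume that $f(1)=2$. Let $\Omega$ be the irreducible variety of rank-one matrices $R$ over $\K$ with $\rank\phi(R)=2$. For $R,R'\in\Omega$ we have $\rank\phi(R+R')\le3$. So either the column spaces or the row spaces of $\phi(R)$ and $\phi(R')$ meet nontrivially. Both conditions are closed, so one of them holds on all of $\Omega\times\Omega$. After transposing the output, we may assume that it is the condition on column spaces.

The $\F$-points of $\Omega$ span $\M_{m,n}$. Indeed, suppose that a nonzero linear form $\lambda$ vanishes on them. Multiply $\lambda(uv^\top)$ by a $2\times2$ minor of $\phi(uv^\top)$ that is not identically zero. The product is a nonzero polynomial that vanishes over $\F$ and is homogeneous of degree $3\le|\F|$ in $u$ and in $v$. This is impossible.

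As $R$ runs over these $\F$-points, the spaces $\Ima\phi(R)$ are two-dimensional subspaces of $\F^p$, any two of which meet nontrivially. Such subspaces either lie in a common three-dimensional space or contain a common line. The first alternative would give $\urk\phi\le3$. So they contain a common line. The reduction of $\phi$ modulo this line is rank-one nonincreasing and has upper rank at least three. It is standard by Theorem~\ref{thm:botta}, and \eqref{eq:lift} gives $\urk(\phi-\sigma)\le1$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Maps of forms (1) and (2) satisfy $\rank\phi(X)\le\rank X+c$ for all $X$. Hence maps of all three forms are rank-$(k,\ell)$ bounded. Conversely, let $\phi$ be rank-$(k,\ell)$ bounded and not of form (3). Then $\urk\phi>\ell$, so either $c\le1$ or $\urk\phi\ge4(c+1)^2$. Theorem~\ref{thm:main}(3) gives form (1) or (2).
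\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. D. Atkinson and S. Lloyd, \emph{Primitive spaces of matrices of bounded rank}, J. Austral. Math. Soc. Ser. A \textbf{30} (1981), 473--482.

\bibitem{Bo87} P. Botta, \emph{Linear maps preserving rank less than or equal to one}, Linear Multilinear Algebra \textbf{20} (1987), 197--201.

\bibitem{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem{Flanders} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Huang} H. Huang, \emph{Linear rank-$k$ nonincreasing and preserving maps} (also listed as \emph{Linear preservers of determinantal loci and rank strata}), arXiv:2611.31807, 2026.

\bibitem{HT} H. Huang and M.-C. Tsai, \emph{Linear rank nonincreasing and preserving maps between matrix spaces}, arXiv preprint, October 2026.

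\bibitem{KV} D. Kerner and V. Vinnikov, \emph{Determinantal representations of singular hypersurfaces in $\mathbb P^n$}, Adv. Math. \textbf{231} (2012), 1619--1654.

\bibitem{Li01} C.-K. Li and S. Pierce, \emph{Linear preserver problems}, Amer. Math. Monthly \textbf{108} (2001), 591--605.

\bibitem{LRS} C.-K. Li, L. Rodman, and P. \v{S}emrl, \emph{Linear transformations between matrix spaces that map one rank specific set into another}, Linear Algebra Appl. \textbf{357} (2002), 197--208.

\bibitem{Lo93} R. Loewy, \emph{Linear mappings which are rank-$k$ nonincreasing}, Linear Multilinear Algebra \textbf{34} (1993), 21--32.

\bibitem{Lo93II} R. Loewy, \emph{Linear mappings which are rank-$k$ nonincreasing, II}, Linear Multilinear Algebra \textbf{36} (1993), 115--123.

\bibitem{MaMo59} M. Marcus and B. N. Moyls, \emph{Transformations on tensor product spaces}, Pacific J. Math. \textbf{9} (1959), 1215--1221.

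\bibitem{McC} J. McCullough, \emph{A family of ideals with few generators in low degree and large projective dimension}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2017--2023.

\bibitem{Meshulam} R. Meshulam, \emph{On the maximal rank in a subspace of matrices}, Quart. J. Math. Oxford (2) \textbf{36} (1985), 225--229.

\end{thebibliography}

\end{document}
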